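\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Multiplicity and bi-Lipschitz equivalence of foliations]
{Multiplicity and bi-Lipschitz equivalence of asymptotically closed foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the metric version of Zariski's multiplicity question for holomorphic foliations in arbitrary dimension. We prove that two bi-Lipschitz equivalent isolated singularities of holomorphic vector fields have the same multiplicity as soon as one of them preserves volume, or does so asymptotically. Nothing is assumed about the divergence of the other field, and the homeomorphism need not be subanalytic. The theorem extends to foliations of any codimension, allows non-isolated singularities, and also gives the invariance of the log canonical threshold. For divergence-free real analytic vector fields whose orbits escape, we show that the multiplicity itself, and not only its parity, is a bi-Lipschitz invariant. The proof in the complex case rests on a maximum principle for the transverse Jacobian of the equivalence.
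\end{abstract}

\maketitle

\section{Introduction}

Let $1\le p\le n-1$ and $q=n-p$. A germ $\F$ of holomorphic foliation of dimension $p$ at $0\in\C^n$ is given by a holomorphic $q$-form $\omega$ whose zero set $\Sing\F$ has codimension at least two, and which is locally decomposable and integrable outside that set. The form is unique up to a unit. Its order of vanishing at $0$ is the {\bf multiplicity} $\nu(\F)$. This article concerns the following class of foliations.

\begin{definition}\label{def:ac}
The foliation $\F$ is {\bf asymptotically closed} if
$$
\frac{|x|\,|d\omega(x)|}{|\omega(x)|}\longrightarrow 0\qquad\text{as } x\to0,\ x\notin\Sing\F .
$$
\end{definition}

When $p=1$, we have $\omega=\iota_v(dx_1\wedge\dots\wedge dx_n)$ for a vector field $v$, and the condition reads $|x|\,|\dv v|=o(|v|)$. It holds for all Hamiltonian and all volume-preserving fields.

The model for invariance problems about multiplicity is the question raised by Zariski in \cite{Z}.

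\begin{enumerate}[leftmargin=*]
\item[]{\bf Question Z.} Must two ambiently homeomorphic germs of reduced complex hypersurfaces have equal multiplicities?
\end{enumerate}

Counterexamples have recently been announced \cite{O1,O2}, which gives more weight to the version with bi-Lipschitz homeomorphisms. Sampaio \cite{S2} proved that version in $\C^n$ for $n\le4$. For real analytic sets one asks about the multiplicity mod $2$. Its behaviour under blow-spherical homeomorphisms was investigated in \cite{S1}. Fernandes, Jelonek and Sampaio showed that it is preserved by subanalytic arc-analytic bi-Lipschitz homeomorphisms \cite{FJS1}, but not by all bi-Lipschitz ones \cite{FJS2}.

Mattei posed the analogue of Question Z for plane foliations (see \cite{Ro3}). Its metric form, in any dimension, is the following.

\begin{enumerate}[leftmargin=*]
\item[]{\bf Question M(Lip).} Must two bi-Lipschitz equivalent germs of holomorphic foliations at $0\in\C^n$ have equal multiplicities?
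\end{enumerate}

Camacho, Lins Neto and Sad \cite{CLS} proved the topological invariance of the Milnor number of a vector field and, in the plane, of the multiplicity of a generalized curve. Rosas answered Question M(Lip) affirmatively for $n=2$ \cite{Ro3}. For foliations by curves in arbitrary dimension he obtained the invariance under $C^1$ equivalences \cite{Ro2}. Further results under additional hypotheses are in \cite{Ro1,CRS}, and real versions mod $2$ in the plane are in \cite{Ri} and \cite[\S5.3]{S1}. For functions, Risler and Trotman \cite{RT} proved that the multiplicity is invariant under bi-Lipschitz changes of coordinates in the source and in the target.

Our main result holds in every dimension and codimension.

\begin{theorem}\label{main}
Let $\F$ and $\G$ be bi-Lipschitz equivalent germs of holomorphic foliations of dimension $p$ at $0\in\C^n$. Suppose that
\begin{enumerate}
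\item[(a)] $\G$ is asymptotically closed;
\item[(b)] $\dim(\Sing\G\cap f^{-1}(0))<p$ for some holomorphic germ $f\colon(\C^n,0)\to(\C^l,0)$ that is constant on the leaves of $\G$.
\end{enumerate}
Then $\nu(\F)=\nu(\G)$.
\end{theorem}

Both hypotheses concern $\G$ alone. The choice $f=0$ is allowed, so (b) holds whenever $\dim\Sing\G<p$. In particular, it is automatic for isolated singularities and in codimension one.

\begin{corollary}\label{fields}
Let $v$ and $w$ be holomorphic vector fields with isolated zeros at $0\in\C^n$, $n\ge2$, whose foliations are bi-Lipschitz equivalent. If $\dv w=0$, or more generally if $|x|\,|\dv w|=o(|w|)$, then $v$ and $w$ have the same multiplicity.
\end{corollary}

This does not settle Question M(Lip) in full, since we do not know how to remove hypothesis (a) or (b). The bi-Lipschitz version of Question Z for $n\ge5$ is not settled here either.

The usual approach to such questions passes to tangent cones. It stalls because the degree of a hypersurface cone with a large singular set is not known to be invariant \cite{S2}. Such cones do occur as zero sets of initial parts in Corollary \ref{fields} (see Example \ref{ex:initial}), and our proof avoids them. We consider instead the Jacobian of the equivalence in the directions transverse to the leaves, measured with the two defining forms. By (a), its logarithm is nearly harmonic along the leaves of $\F$. A maximum principle then controls it near the origin by its values away from the singular set.

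The view of an invariant transverse measure as a closed current goes back to Ruelle and Sullivan \cite{RS}. Estimates in $L^2$ on positive currents were developed by Berndtsson and Sibony \cite{BS}. Our test functions are of the kind used in Moser's method \cite[Chapter 8]{GT}. We borrow these ideas, but prove directly all the estimates that we need.

Section \ref{sec:prel} fixes notation and collects elementary facts. Section \ref{sec:ac} discusses Definition \ref{def:ac} and gives examples. Section \ref{sec:jac} introduces the transverse Jacobian and proves the maximum principle (Proposition \ref{max}). In Section \ref{sec:mult} we prove Theorem \ref{main}, obtain further invariants (Corollary \ref{other}), extend the Risler--Trotman theorem to Jacobian ideals of complete intersections (Corollary \ref{fibres}), and treat real vector fields (Theorem \ref{real}).

\section{Preliminaries}\label{sec:prel}

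The norm $|\cdot|$ of a vector or of a holomorphic form is the Euclidean norm of its coefficients. We write $\lambda$ for Lebesgue measure, $B_r$ for the closed ball of radius $r$ about $0$, and $dx=dx_1\wedge\dots\wedge dx_n$. A holomorphic vector field $v=\sum v_j\,\partial/\partial x_j$ acts on functions as a derivation, and so does $\bar v=\sum\bar v_j\,\partial/\partial\bar x_j$. We put $\dv v=\sum\partial v_j/\partial x_j$.

We use the standard fact that if $h\not\equiv0$ is a germ of a holomorphic map, then $|h|^{-c}$ is integrable near $0$ for some $c>0$. In particular, $\log|h|$ is square integrable near $0$.

\subsection{Foliated charts and equivalences}

Every regular point of $\F$ lies in a {\bf foliated chart}: a polydisc with holomorphic coordinates $(z,y)\in\C^p\times\C^q$ in which
$$
\omega=a(z,y)\,dy_1\wedge\dots\wedge dy_q,\qquad a \text{ nowhere zero}.
$$
The level sets of $y$ are the {\bf plaques}. We take charts relatively compact in larger ones. Since $d\omega=(da/a)\wedge\omega$, a computation in unitary coordinates adapted to $T_x\F$ shows that the restriction of $da/a$ to $T_x\F$ has norm $|d\omega|/|\omega|$. Hence the Euclidean gradient along the leaves satisfies
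\begin{equation}\label{grad}
\bigl|\nabla_{\F}\log|a|^2\bigr|=2\,|d\omega|/|\omega| .
\end{equation}

\begin{definition}
A {\bf bi-Lipschitz equivalence} from $\F$ to $\G$ is a bi-Lipschitz homeomorphism $\varphi\colon U\to U'$ between neighbourhoods of $0$, with $\varphi(0)=0$, that maps $\Sing\F$ onto $\Sing\G$ and leaves onto leaves.
\end{definition}

A leaf meets a foliated chart in countably many plaques, and a countable connected subset of $\C^q$ is a point. So if $\varphi$ maps a foliated chart of $\F$ into one of $\G$, it maps each plaque into a plaque. This local property is all that we use, and it persists when $U$ is shrunk.

\subsection{Functions that are Lipschitz along the leaves}

Let $W=U\setminus\Sing\F$. Denote by $\A$ the algebra of locally bounded measurable functions $F\colon W\to\C$, modulo null sets, with the following property. Each point of $W$ has a foliated chart in which, for some representative, the functions $F(\cdot,y)$ are Lipschitz with a constant independent of $y$.

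Let $v$ be a holomorphic vector field tangent to $\F$, and let $F\in\A$. By the theorems of Rademacher and Fubini, $vF$ and $\bar vF$ exist almost everywhere and are locally bounded. The product rule holds, and so does the chain rule for the composition of a real $F$ with a piecewise $C^1$ function. Integration by parts on each plaque shows that $vF$ is also the derivative of $F$ in the sense of distributions. Therefore
\begin{equation}\label{parts}
\int_W\bigl(vF+F\dv v\bigr)\,d\lambda=0\qquad\text{if $F\in\A$ has compact support in $W$.}
\end{equation}

\subsection{Linear slices}

\begin{lemma}\label{slice}
Let $Z\subset\C^n$ be the image, under a Lipschitz map, of a complex analytic set of dimension at most $p-1$. For almost every linear map $\pi\colon\C^n\to\C^{p-1}$, the set $Z\cap\ker\pi$ is countable.
\end{lemma}

\begin{proof}
This is clear for $p=1$, so let $p\ge2$. The set $Z$ is covered by countably many Lipschitz images of bounded subsets of $\R^{2p-2}$. Where $x_j\ne0$, the equation $\pi(x)=0$ expresses the $j$-th column of $\pi$ as a smooth function of $x$ and of the other columns. Thus
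$$
\{(x,\pi):x\in Z\setminus\{0\},\ \pi(x)=0\}
$$
is covered by countably many Lipschitz images of bounded subsets of $\R^{2n(p-1)}$. The space of maps $\pi$ also has real dimension $2n(p-1)$. By the area formula, almost every fibre of the projection $(x,\pi)\mapsto\pi$ is countable.
\end{proof}

\section{Asymptotically closed foliations}\label{sec:ac}

Multiplying $\omega$ by a unit changes $|d\omega|/|\omega|$ by a bounded amount, and a change of coordinates changes it by a bounded factor. So Definition \ref{def:ac} depends only on the germ $\F$.

\begin{lemma}\label{power}
If $\F$ is asymptotically closed, there are $C\ge0$ and $\eps\in(0,1]$ such that $|d\omega|\le C|x|^{\eps-1}|\omega|$ at all regular points $x\neq0$ near $0$.
\end{lemma}

\begin{proof}
Let $s(r)$ be the supremum of $|x|\,|d\omega|/|\omega|$ over the regular points with $|x|=r$. For small $r>0$, this is a bounded function of $r$ with subanalytic graph, and it tends to $0$ with $r$. Its Puiseux expansion gives $s(r)\le Cr^\eps$.
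\end{proof}

\begin{example}
Let $v$ have an isolated zero. Its foliation is asymptotically closed if $\dv v$ lies in the ideal $(v_1,\dots,v_n)$, which has finite codimension. Moreover, the property depends only on a finite jet of $v$. Indeed, if $|v|\ge c|x|^\ell$ and $w$ has order greater than $\ell$, then $|w|+|x|\,|\dv w|=o(|v|)$.

The property is weaker than the existence of a closed defining form. The field $v=(x+x^2y)\partial_x-y\partial_y$ has divergence $2xy$, so its foliation is asymptotically closed. If $e^hv$ had zero divergence, we would have $vh=-2xy$. But the monomial $xy$ does not occur in $vh$ for any power series $h$.
\end{example}

\begin{example}\label{ex:initial}
For positive integers $k_1,\dots,k_n$, the field
$$
w=x_2^{k_1}\partial_1+\dots+x_n^{k_{n-1}}\partial_{n-1}+x_1^{k_n}\partial_n
$$
has zero divergence, Milnor number $k_1\cdots k_n$ and multiplicity $\min k_j$. So the Milnor number does not determine the multiplicity in our class.

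Now let $v_0\neq0$ be any homogeneous field of degree $d\ge1$ with zero divergence, and take $k_1=\dots=k_n>d$. The zero set of $v_0+w$ in $\C^n$ is algebraic and bounded, hence finite. Thus $v_0$ is the initial part of a field to which Corollary \ref{fields} applies. One may take $v_0=h(x_2,\dots,x_n)\partial_1$ for an arbitrary non-constant homogeneous polynomial $h$.
\end{example}

\section{The transverse Jacobian}\label{sec:jac}

Throughout this section, $\F$ and $\G$ satisfy the hypotheses of Theorem \ref{main}. They are defined by forms $\omega$ and $\eta$, and $\varphi\colon U\to U'$ is an $L$-bi-Lipschitz equivalence from $\F$ to $\G$. We take $U$ small, write $S=\Sing\F$ and $W=U\setminus S$, and assume that $0\in S$. The function
$$
g=|\eta|\circ\varphi
$$
is Lipschitz and vanishes exactly on $S$. In particular, $g\le C|x|$.

\subsection{An auxiliary vector field}

Apply Lemma \ref{slice} to $Z=\varphi^{-1}(\Sing\G\cap f^{-1}(0))$. We obtain a linear map $\pi=(\ell_1,\dots,\ell_{p-1})$ such that $Z\cap\ker\pi$ is countable and
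$$
\Theta=d\ell_1\wedge\dots\wedge d\ell_{p-1}\wedge\omega\not\equiv0,
$$
since the second condition also holds for almost every $\pi$. Define a holomorphic vector field $v\not\equiv0$ by $\iota_vdx=\Theta$, and put $\tau=\dv v$. When $p=1$ we have $\pi=0$, and $v$ is simply the field that generates $\F$.

Clearly $|v|\le C|\omega|$. For a holomorphic function $h$ we have $(vh)\,dx=dh\wedge\Theta$. Hence $v$ is tangent to $\F$, and $v\ell_j=0$ for all $j$. In a foliated chart, $\tau\,dx=d\Theta=(da/a)\wedge\Theta$, so
\begin{equation}\label{tau}
\tau=va/a=v\log|a|^2 .
\end{equation}
Finally, put
$$
\rho=|\pi|+|f\circ\varphi| .
$$
This function is Lipschitz, $\rho(0)=0$, and $v\rho=0$ almost everywhere. The set $S\cap\{\rho=0\}=Z\cap\ker\pi$ is countable.

\subsection{The equation of the Jacobian}

\begin{lemma}\label{jac}
There is a real function $u\in\A$ such that, almost everywhere,
\begin{align}
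\bigl|\,u-2\log(g/|\omega|)\,\bigr|&\le 2q\log L,\label{size}\\
|vu+\tau|&\le L\,|v|\cdot\frac{|d\eta|}{|\eta|}\circ\varphi .\label{eq}
\end{align}
\end{lemma}

\begin{proof}
At almost every $x\in W$ the map $\varphi$ is differentiable. Its derivative is an $L$-bi-Lipschitz real linear map that sends $T_x\F$ onto $T_{\varphi(x)}\G$. The induced map
$$
\C^n/T_x\F\longrightarrow\C^n/T_{\varphi(x)}\G
$$
is $L$-bi-Lipschitz for the quotient norms. So it multiplies volume by a factor $J(x)\in[L^{-2q},L^{2q}]$. Up to a constant depending only on $q$, the form $\omega\wedge\bar\omega$ is $|\omega|^2$ times the volume form of the first quotient, and likewise for $\eta$ and the second quotient. We may therefore define $u$ by
$$
\varphi^*(\eta\wedge\bar\eta)=\pm e^u\,\omega\wedge\bar\omega ,
$$
and then $e^u=Jg^2/|\omega|^2$. This gives \eqref{size}, and shows that $u$ is locally bounded on $W$.

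Take a foliated chart $(z,y)$ of $\F$ that $\varphi$ maps into a foliated chart $(\tilde z,\tilde y)$ of $\G$. Write $\omega=a\,dy_1\wedge\dots\wedge dy_q$ and $\eta=b\,d\tilde y_1\wedge\dots\wedge d\tilde y_q$. Then $\tilde y\circ\varphi=h(y)$ for a Lipschitz map $h$, and
$$
u=\log|b\circ\varphi|^2-\log|a|^2+\log|\det\nolimits_{\R}Dh(y)|
$$
almost everywhere. The first two terms are Lipschitz and the third depends only on $y$. So $u\in\A$, and \eqref{tau} gives
$$
vu+\tau=v\log|b\circ\varphi|^2 .
$$
For a real function $F$ we have $|vF|\le\frac12|v|\,|\nabla_\F F|$. Since $\varphi$ is $L$-Lipschitz and maps plaques into plaques, \eqref{eq} follows from \eqref{grad} applied to $\G$.
\end{proof}

Apply Lemma \ref{power} to $\G$, and recall that $|\varphi(x)|\ge|x|/L$. We obtain $A\ge0$ and $\eps\in(0,1]$ such that
\begin{equation}\label{gamma}
\gamma:=vu+\tau\quad\text{satisfies}\quad|\gamma|\le A\,m,\qquad\text{where } m:=|x|^{\eps-1}|v| .
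\end{equation}
If $d\eta=0$, we take $A=0$. Moreover, after shrinking $U$, \eqref{size} gives
\begin{equation}\label{bounds}
u\in L^2(U,\lambda),\qquad e^u|v|^2\le Cg^2,\qquad e^um^2\le C .
\end{equation}
For the first assertion, note that $\varphi$ distorts $\lambda$ by a bounded factor. For the last one, use $g\le C|x|$.

\subsection{A maximum principle}

Since $\tau$ is holomorphic, the equation $vu+\tau=0$ would make $u$ harmonic along the orbits of $v$. The next result shows that the error term $\gamma$ and the singular set do little harm.

\begin{proposition}\label{max}
For every $k\ge1$, the function $e^{k|u|}$ is integrable on some neighbourhood of $0$. If $A=0$, then $u$ is essentially bounded near $0$.
\end{proposition}

\begin{proof}
Fix $k\ge1$. Since $S\cap\{\rho=0\}$ is countable, we can choose $r\in(0,1)$ such that $B_r\subset U$, the sphere $\partial B_r$ misses $S\cap\{\rho=0\}$, and
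\begin{equation}\label{small}
24\,Ak\,r^\eps\le\eps .
\end{equation}
By compactness, there is $\kappa\in(0,r)$ such that
$$
K=\{x:\ r-\kappa\le|x|\le r,\ \rho(x)\le\kappa\}
$$
is disjoint from $S$. Let $M$ be the essential supremum of $|u|$ on $K$. Put $\zeta=\max(0,1-\rho/\kappa)$, consider the measure
$$
d\mu=\zeta e^u\,d\lambda\quad\text{on }B_r,
$$
and write $\|\cdot\|$ for the norm of $L^2(\mu)$. By \eqref{bounds}, $\|m\|<\infty$.

Call $F\in\A$ {\it admissible} if it vanishes almost everywhere on $K$ and on a neighbourhood of $S$. In that case $\zeta e^uF$ vanishes on the whole shell $r-\kappa\le|x|\le r$. So its restriction to $B_r$, extended by zero, is an element of $\A$ with compact support in $W$. We have $v\zeta=0$ and $vu+\tau=\gamma$, so \eqref{parts} gives $\int(vF+\gamma F)\,d\mu=0$. Applying this to $\bar F$ and conjugating, we get
\begin{equation}\label{stokes}
\int(\bar vF+\bar\gamma F)\,d\mu=0\qquad\text{for every admissible }F .
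\end{equation}

\smallskip
\noindent{\it Step 1: a Hardy inequality.} We claim that every real admissible $\phi$ satisfies
\begin{equation}\label{hardy}
\|m\phi\|\le\frac{4r^\eps}{\eps}\,\|v\phi\| .
\end{equation}
Let $P=|x|^{2\eps-2}\sum_jv_j\bar x_j$. On $B_r\setminus\{0\}$ we have $|P|\le r^\eps m$ and
$$
\bar vP=|x|^{2\eps-2}|v|^2-(1-\eps)\,|x|^{2\eps-4}\Bigl|\sum_jv_j\bar x_j\Bigr|^2\ \ge\ \eps\,m^2 .
$$
Taking $F=\phi^2P$ in \eqref{stokes}, we obtain
$$
\eps\|m\phi\|^2\le\int\bigl(2|\phi|\,|v\phi|+|\gamma|\phi^2\bigr)|P|\,d\mu
\le2r^\eps\|m\phi\|\,\|v\phi\|+Ar^\eps\|m\phi\|^2 .
$$
All terms are finite, and $Ar^\eps\le\eps/2$ by \eqref{small}. This proves \eqref{hardy}.

\smallskip
\noindent{\it Step 2: test functions.} Fix $\sigma\in\{1,-1\}$ and $N>0$. Put $s=\max(0,\sigma u-M)$ and
$$
\Phi=\int_0^se^{k\min(t,N)}dt,\qquad
\Psi=\int_0^se^{2k\min(t,N)}dt,\qquad
E=e^{k\min(s,N)}\,\mathbf 1_{\{s>0\}} .
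$$
The functions $\Phi$ and $\Psi$ belong to $\A$ and vanish almost everywhere on $K$. They satisfy
\begin{equation}\label{test}
\begin{gathered}
v\Phi=\sigma E(\gamma-\tau),\qquad \bar v\Psi=\sigma E^2(\bar\gamma-\bar\tau),\\
0\le\Psi\le E\Phi,\qquad E\le1+k\Phi .
\end{gathered}
\end{equation}
Also $\Phi\le e^{kN}|u|$. By \eqref{bounds}, it follows that $\Phi\in L^2(U,\lambda)$ and $\|m\Phi\|<\infty$.

For $\delta>0$, let $\chi=\min\bigl(1,\max(0,g/\delta-1)\bigr)$. This Lipschitz function vanishes near $S$ and increases to $1$ on $W$ as $\delta\to0$. Its gradient is at most $C/\delta$, and it vanishes outside $\{\delta\le g\le2\delta\}$. By the second bound in \eqref{bounds},
$$
e^u|v\chi|^2\le C\,\mathbf 1_{\{0<g\le2\delta\}}
$$
with $C$ independent of $\delta$. Dominated convergence now gives
\begin{equation}\label{error}
e_\delta:=\|\Phi\,v\chi\|\longrightarrow0\qquad\text{as }\delta\to0 .
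\end{equation}

\smallskip
\noindent{\it Step 3: the energy estimate.} Take $F=\sigma\chi^2\Psi\tau$ in \eqref{stokes}. As $\bar v\tau=0$, \eqref{test} yields
$$
\int\chi^2E^2|\tau|^2d\mu=\int\tau\bigl(\chi^2E^2\bar\gamma+\sigma\chi^2\Psi\bar\gamma+2\sigma\chi\Psi\,\bar v\chi\bigr)\,d\mu .
$$
The left side is finite. Using $\Psi\le E\Phi$ and the Cauchy--Schwarz inequality, we deduce
$$
\|\chi E\tau\|\le\|E\gamma\|+\|\Phi\gamma\|+2e_\delta .
$$
We have $v(\chi\Phi)=\sigma\chi E(\gamma-\tau)+\Phi\,v\chi$, and both $E$ and $\Phi$ are at most $1+k\Phi$. With \eqref{gamma}, this gives
\begin{equation}\label{energy}
\|v(\chi\Phi)\|\le2\|E\gamma\|+\|\Phi\gamma\|+3e_\delta\le3A\,\|m(1+k\Phi)\|+3e_\delta .
\end{equation}

\smallskip
\noindent{\it Step 4: conclusion.} Apply \eqref{hardy} to $\phi=\chi\Phi$, insert \eqref{energy}, and let $\delta\to0$. By \eqref{error} and monotone convergence,
\begin{equation}\label{final}
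\|m\Phi\|\le\frac{12Ar^\eps}{\eps}\,\|m(1+k\Phi)\| .
\end{equation}
Suppose that $A=0$. Since $m>0$ almost everywhere, \eqref{final} shows that $\Phi=0$ almost everywhere on $B_r\cap\{\zeta>0\}$, which is a neighbourhood of $0$. This holds for both signs $\sigma$, so $|u|\le M$ almost everywhere on that neighbourhood.

In general, \eqref{small} and \eqref{final} give $k\|m\Phi\|\le\frac12\bigl(\|m\|+k\|m\Phi\|\bigr)$. These norms are finite, so $k\|m\Phi\|\le\|m\|$ and $\|m(1+k\Phi)\|\le2\|m\|$. As $N\to\infty$, the function $1+k\Phi$ increases to $e^{ks}$. Thus $\|me^{ks}\|\le2\|m\|$ for both signs $\sigma$. Since $m\ge|v|$ on $B_r$, there is a neighbourhood $V$ of $0$ such that
$$
\int_Ve^{(2k-1)|u|}\,|v|^2\,d\lambda<\infty .
$$
It remains to remove the factor $|v|^2$. Choose $c>0$ such that $|v|^{-2c}$ is integrable near $0$, and put $t=c/(1+c)$. After shrinking $V$, H\"older's inequality gives
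$$
\int_Ve^{t(2k-1)|u|}d\lambda\le\Bigl(\int_Ve^{(2k-1)|u|}|v|^2d\lambda\Bigr)^{t}\Bigl(\int_V|v|^{-2c}d\lambda\Bigr)^{1-t}<\infty .
$$
The number $t$ does not depend on $k$, and $k$ is arbitrary. The proposition follows.
\end{proof}

\section{Invariance of the multiplicity}\label{sec:mult}

\subsection{Complex case}

We first record a statement that is more precise than Theorem \ref{main}.

\begin{theorem}\label{ratio}
Let $\F$ and $\G$ be as in Theorem \ref{main}, with defining forms $\omega$ and $\eta$, and let $\varphi$ be a bi-Lipschitz equivalence from $\F$ to $\G$. Put $R(x)=|\eta(\varphi(x))|/|\omega(x)|$.
\begin{enumerate}
\item[(1)] For every $k\in\R$, the function $R^k$ is integrable on some neighbourhood of $0$.
\item[(2)] If $d\eta=0$, there is $C>0$ such that $C^{-1}|\omega|\le|\eta|\circ\varphi\le C|\omega|$ near $0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $0\notin\Sing\F$, neither form vanishes at $0$ and there is nothing to prove. Otherwise, combine \eqref{size} with Proposition \ref{max}. The inequalities in (2) then hold almost everywhere near $0$, hence everywhere near $0$ by continuity.
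\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $\nu(\F)<\nu(\G)$. There are $c>0$ and a non-empty open cone on which $|\omega(x)|\ge c|x|^{\nu(\F)}$ for small $x$. On the other hand, $|\eta(\varphi(x))|\le C|x|^{\nu(\G)}$. So $R^{-1}\ge c'/|x|$ on this cone, and $R^{-2n}$ is not integrable on any neighbourhood of $0$. This contradicts Theorem \ref{ratio}.

If $\nu(\G)<\nu(\F)$, the same argument shows that $(R\circ\varphi^{-1})^{2n}$ is not integrable near $0$. Since $\varphi$ is bi-Lipschitz, neither is $R^{2n}$, which is again a contradiction.
\end{proof}

Corollary \ref{fields} is the case $p=1$, $f=0$.

\begin{remark}
The preprint \cite{O1} announces topologically right equivalent functions with isolated critical points and multiplicities $2$ and $3$. Their differentials would define topologically equivalent foliations of multiplicities $1$ and $2$, both satisfying (a) and (b). Granting that result, the Lipschitz hypothesis cannot be dropped from Theorem \ref{main}.
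\end{remark}

\subsection{Other invariants and fibres of holomorphic maps}

The {\bf log canonical threshold} of the ideal of coefficients of $\omega$ is the supremum of the numbers $c$ for which $|\omega|^{-2c}$ is integrable near $0$. For an isolated singularity, the {\bf \L ojasiewicz exponent} is the infimum of the numbers $\ell$ for which $|x|^\ell/|\omega|$ is bounded near $0$. For bi-Lipschitz equivalences of ideals, these invariants are studied in \cite{BF}.

\begin{corollary}\label{other}
Under the hypotheses of Theorem \ref{main}, the ideals of coefficients of $\omega$ and $\eta$ have the same log canonical threshold. If the singularities are isolated, they also have the same \L ojasiewicz exponent.
\end{corollary}

\begin{proof}
Let $g=|\eta|\circ\varphi$. If $|\eta|^{-2c}$ is integrable near $0$, so is $g^{-2c}$. For $0<c'<c$, H\"older's inequality and Theorem \ref{ratio} show that $|\omega|^{-2c'}=g^{-2c'}R^{2c'}$ is integrable near $0$. The converse is symmetric, so the thresholds agree.

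For isolated singularities, there are $c>0$ and $N\ge1$ such that both $|\omega|$ and $g$ are at least $c|x|^N$ near $0$. These two functions are Lipschitz. So, on a ball of radius $c'|x|^N$ about $x$, each stays within a factor $2$ of its value at $x$. Integrating $R^{\pm k}$ over that ball, we find $R(x)^{\pm k}|x|^{2nN}\le C_k$ for small $x\ne0$. As $k$ is arbitrary, for every $\delta>0$ we have $|x|^\delta\le R(x)\le|x|^{-\delta}$ near $0$. Hence the exponents agree.
\end{proof}

\begin{corollary}\label{fibres}
Let $f,\tilde f\colon(\C^n,0)\to(\C^q,0)$, $q<n$, define reduced complete intersections of codimension $q$, with arbitrary singularities. Suppose that a bi-Lipschitz homeomorphism of $(\C^n,0)$ maps the critical set of $\tilde f$ onto that of $f$, and the fibres of $\tilde f$ onto fibres of $f$. Then the ideals generated by the maximal minors of $D\tilde f$ and of $Df$ have the same order and the same log canonical threshold.
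\end{corollary}

\begin{proof}
The form $\eta=df_1\wedge\dots\wedge df_q$ is closed, and its zero set is the critical set $\Sigma$ of $f$. Since $f^{-1}(0)$ is reduced, $\dim(\Sigma\cap f^{-1}(0))\le p-1$. By semicontinuity, all fibres of $f|_\Sigma$ near $0$ have dimension at most $p-1$. By Sard's theorem, $f$ has rank at most $q-1$ on the regular part of $\Sigma$. Hence $\dim\Sigma\le n-2$, and $\eta$ defines a foliation satisfying (a) and (b). The same holds for $\tilde f$. The leaves are the connected components of the non-critical parts of the fibres, so the homeomorphism is an equivalence of these foliations. Apply Theorem \ref{main} and Corollary \ref{other}.
\end{proof}

No regularity is required of the map induced between the targets. For $q=1$ the order in question is the multiplicity of $f$ minus one, so this contains the theorem of \cite{RT} for reduced functions. For hypersurfaces see also \cite{CMT}.

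\subsection{Real case}

The multiplicity of a real analytic vector field is its order of vanishing at $0$. There is no maximum principle along real orbits, but the transverse Jacobian is a first integral when both fields preserve volume.

\begin{theorem}\label{real}
Let $v$ and $w$ be divergence-free real analytic vector fields with isolated zeros at $0\in\R^n$. Let $\varphi$ be a bi-Lipschitz homeomorphism of $(\R^n,0)$ that maps orbits of $v$ onto orbits of $w$. Suppose that, for arbitrarily small $r$, the $v$-orbit of almost every point near $0$ leaves $B_r$ in positive or negative time. Then $C^{-1}|v|\le|w|\circ\varphi\le C|v|$ near $0$ for some $C>0$. In particular, $v$ and $w$ have the same multiplicity.
\end{theorem}

\begin{proof}
Let $\varphi$ be $L$-bi-Lipschitz. Put $\omega=\iota_vdx$ and $\eta=\iota_wdx$, and define $u$ almost everywhere by $\varphi^*\eta=\pm e^u\omega$. The argument for \eqref{size} gives
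$$
\bigl|\,u-\log(|w\circ\varphi|/|v|)\,\bigr|\le(n-1)\log L .
$$
Both forms are closed, so their coefficients in flow boxes depend only on the transverse coordinates. Therefore $u$ too is locally a function of the transverse coordinates. Let $\phi_t$ be the flow of $v$. Covering orbit segments by finitely many flow boxes, we see that for each $t$ the equality $u\circ\phi_t=u$ holds almost everywhere on the domain of $\phi_t$.

Take a small $r$ as in the statement. Then $|u|\le M$ almost everywhere on the shell $\{r/2<|x|<r\}$, for some $M$. Almost every point near $0$ is carried into this open shell by $\phi_t$ for some rational $t$. These countably many maps preserve null sets, so $|u|\le M$ almost everywhere near $0$. The two inequalities follow by continuity. They imply the equality of the orders, because $|\varphi(x)|$ is comparable to $|x|$.
\end{proof}

\begin{example}
The theorem applies when $v$ is the gradient of a harmonic function $h$ with an isolated critical point. Indeed, a non-constant orbit that stayed in $B_r$ for all times would tend to $0$ in both directions, although $h$ increases strictly along it.

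The escape hypothesis is needed: the fields $(x^2+y^2)^k(x\partial_y-y\partial_x)$ are divergence-free and have the same orbits, but their multiplicities are $2k+1$. The fields $(x^2+y^2)^k(x\partial_x-y\partial_y)$ show that, unlike in the complex case, it is not enough for one of the two fields to be divergence-free.
\end{example}

\end{document}
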